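\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\ptl}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title[Traveling waves below the Landau speed]{Existence of traveling waves below the Landau speed for a nonlocal Gross--Pitaevskii equation}
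\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nontrivial finite energy traveling waves for the Gross--Pitaevskii equation with a nonlocal interaction in dimensions two and three. For a large class of potentials, including potentials with a roton minimum or with a sign-changing Fourier transform, they exist for almost every speed below the Landau speed. In dimension three we reach every such speed for short-range repulsive potentials and for dipolar gases polarized across the motion, and we show that in these cases existence stops at the Landau speed.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
A Bose gas with interaction potential $W$ and constant density at infinity is described by the equation
\begin{equation}\label{NGP}
i\ptl_tu-\Delta u-u\,(W*(1-\abs u^2))=0,\qquad x\in\R^N,\ t\in\R.
\end{equation}
A traveling wave of speed $c\ge0$ is a solution $u=v(x_1-ct,x_\perp)$, where $x_\perp=(x_2,\dots,x_N)$. The equation for the profile is
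\begin{equation}\label{TW}\tag{NTW$c$}
ic\ptl_1v+\Delta v+v\,(W*(1-\abs v^2))=0,
\end{equation}
and we look for solutions in the energy space
\[
\E(\R^N)=\{v\in H^1_{\loc}(\R^N):\ \nabla v\in L^2(\R^N),\ 1-\abs v^2\in L^2(\R^N)\}.
\]
The constants of modulus one are called trivial solutions.

For the contact interaction $W=\delta$, the range of speeds was predicted by Jones and Roberts \cite{JR}. Their prediction has been confirmed, after the first constructions in \cite{BS,BOS,BGS}.

\begin{teo}[\cite{Gr,Ma,BR,GLQW}]\label{teo:local}
Let $N\ge2$ and $W=\delta$. Then \eqref{TW} has a nontrivial solution in $\E(\R^N)$ for every $c\in(0,\sqrt2)$, and has none for $c>\sqrt2$.
\end{teo}

Nonexistence is due to Gravejat \cite{Gr}, and existence for $N\ge3$ to Mari\c s \cite{Ma}. In the plane, Bellazzini and Ruiz \cite{BR} obtained almost every speed, and Gui, Lai, Qin and Wei \cite{GLQW} every speed.

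De Laire \cite{dL} asked for a nonlocal version of this theory and proved nonexistence results under sign conditions on $\wh W$ and its derivatives. The existence half has been developed in dimension one. De Laire and Mennuni \cite{dLM} minimized the energy at fixed momentum. De Laire and L\'opez-Mart\'inez \cite{dLLM} found solutions for almost every $c\in(0,\sqrt{2\alpha})$ when $\wh W\ge\alpha-\beta\xi^2$ with $\beta<1/2$, and for every subsonic speed for some potentials. Their proof reduces \eqref{TW} to a scalar equation for $\abs v$. This is not possible for $N\ge2$, where vortices appear, and we know of no existence theorem in the literature for a nonlocal potential in that case. The purpose of this paper is to prove the existence half of Theorem~\ref{teo:local} for nonlocal potentials in dimensions $N=2,3$.

\subsection{Physical motivation}
Small perturbations of the constant state of \eqref{NGP} obey Bogoliubov's dispersion relation
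\[
\omega(\xi)^2=\abs\xi^4+2\wh W(\xi)\abs\xi^2 .
\]
An object moving at velocity $ce_1$ can radiate a wave of frequency $\xi$ when $\omega(\xi)=c\abs{\xi_1}$. Following Landau \cite{La}, the critical speed is therefore
\begin{equation}\label{cL}
c_L(W)=\inf_{\xi_1\ne0}\frac{\omega(\xi)}{\abs{\xi_1}} .
\end{equation}
For $W=\delta$ this is the sonic speed $(2\wh W(0))^{1/2}=\sqrt2$. It is smaller than the sonic speed when $\omega$ has a deep roton minimum, as in helium. It also makes sense for dipolar gases, where $\wh W$ has no limit at the origin.

\subsection{Hypotheses on $W$}
We use the following conditions.
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)}]
\item\label{H1} $W$ is a real even tempered distribution, and $\wh W$ is bounded on $\R^N$ and continuous on $\R^N\setminus\{0\}$.
\item\label{H2} $\inf_{\xi\ne0}(\abs\xi^2+2\wh W(\xi))>0$.
\item\label{H3} $W=W_0+\mu$, where $\wh W_0\ge0$ and $\mu$ is a finite, even, nonnegative measure with
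$\sigma^2:=\max_{\abs e=1}\int(x\cdot e)^2\,d\mu(x)<2$.
\item\label{H4} $\wh W\in C^1(\R^N\setminus\{0\})$ and $\abs\xi\abs{\nabla\wh W(\xi)}$ is bounded.
\end{enumerate}
Condition \ref{H2} expresses the linear stability of the constant state, and it implies $c_L(W)>0$. Condition \ref{H3} holds, with $\mu=0$, whenever $\wh W\ge0$. It also allows $\wh W$ to change sign.

\subsection{Statement of the results}
\begin{teo}\label{teo:ae}
Let $N\in\{2,3\}$ and let $W$ satisfy \ref{H1}--\ref{H3}. Then \eqref{TW} has a nontrivial solution in $\E(\R^N)$ for almost every $c\in(0,c_L(W))$.
\end{teo}

Condition \ref{H3} can be dropped, at the price of discarding a null set of coupling constants. Linear stability is then the only structural assumption left, and the energy may be unbounded from below.

\begin{teo}\label{teo:gen}
Let $N\in\{2,3\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $W$ satisfy \ref{H1}. The conclusion of Theorem~\ref{teo:ae} holds for $W+\lambda\delta$, for almost every $\lambda\in\R$ such that this potential satisfies \ref{H2}.
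\item Let $W\ne0$ be a finite, even, nonnegative measure with finite second moment. The conclusion of Theorem~\ref{teo:ae} holds for $gW$, for almost every $g>0$ such that this potential satisfies \ref{H2}.
\end{enumerate}
\end{teo}

In dimension three we remove the exceptional speeds for two classes of potentials.

\begin{teo}\label{teo:all}
Let $N=3$ and assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)},ref=\textup{(\Alph*)}]
\item\label{A} $W$ satisfies \ref{H1} and \ref{H4}, $\inf\wh W>0$, and $\xi_\perp\cdot\nabla_\perp\wh W(\xi)\ge0$ for all $\xi\neq0$.
\item\label{B} $W\in L^1(\R^3)$ is nonnegative, radial and nonincreasing, with
\[
w_0:=\int W>0,\qquad w_2:=\int\abs x^2W\le1 .
\]
\end{enumerate}
Then \eqref{TW} has a nontrivial solution in $\E(\R^3)$ for every $c\in(0,c_L(W))$.
\end{teo}

In case \ref{B} we have $\wh W\ge w_0-w_2\abs\xi^2/6$, so that $c_L(W)^2=2w_0$. Moreover, $W$ is a superposition of indicator functions of balls, which gives \ref{H4}. Thus \ref{H1}--\ref{H4} hold in both cases, with $\sigma^2=w_2/3$ in case \ref{B}.

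The last result shows that the endpoint $c_L(W)$ cannot be improved. It concerns case \ref{B} and the dipolar potential
\begin{equation}\label{dip}
\wh W(\xi)=a+b\Big(\frac{3(d\cdot\xi)^2}{\abs\xi^2}-1\Big),\qquad 0<b<a,\quad d\in\R^3,\ \abs d=1 .
\end{equation}

\begin{teo}\label{teo:non}
Let $N=3$. All solutions of \eqref{TW} in $\E(\R^3)$ are trivial in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is given by \eqref{dip}, $d\ne\pm e_1$ and $c>c_L(W)$.
\item $W$ satisfies \ref{B} and $c_L(W)<c\le c_L(W)(3/w_2-2)^{1/2}$.
\end{enumerate}
\end{teo}

We do not know whether the null sets in Theorems~\ref{teo:ae} and~\ref{teo:gen} are empty. We do not treat the speed $c=c_L(W)$, and we make no claim above $c_L(W)$ for general potentials.

\subsection{Examples}
(I) Theorem~\ref{teo:ae} applies whenever $\wh W$ is positive, bounded and continuous. This includes the helium model of Berloff and Roberts \cite{BeRo},
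\[
\wh W=(1+\alpha\abs\xi^2+\beta\abs\xi^4)e^{-\lambda\abs\xi^2},\qquad \alpha^2<4\beta,\ \lambda>0,
\]
and all Gaussians $\wh W=ge^{-\abs\xi^2}$. For the latter, $c_L^2=2g$ if $g\le1/2$, and $c_L^2=1+\log(2g)<2g$ otherwise. If $N=3$ and $g\le1/6$, Theorem~\ref{teo:all} gives every speed in $(0,c_L)$.

(II) Let $W$ be the soft core potential, the indicator function of $B(0,r)$. Its Fourier transform changes sign, and it is left open in \cite{dL}. By scaling and Theorem~\ref{teo:gen}, for almost every $r$ such that \ref{H2} holds there are waves for almost every $c\in(0,c_L)$. If $N=3$ and $4\pi r^5<5$, there are waves for every $c\in(0,c_L)$, and none on an explicit interval above $c_L$.

(III) For the dipolar potential \eqref{dip}, a computation gives
\[
c_L(W)^2=\frac{2(a-b)(a+2b)}{a+2b-3bd_1^2}.
\]
If $d\ne\pm e_1$, waves exist for almost every $c\in(0,c_L)$ and for no $c>c_L$. If $d_1=0$, then
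$\xi_\perp\cdot\nabla_\perp\wh W=6b\,\xi_1^2(d\cdot\xi)^2/\abs\xi^4\ge0$,
so that \ref{A} holds. In this case there is a nontrivial wave for every $0<c<\sqrt{2(a-b)}$ and none for $c>\sqrt{2(a-b)}$. This is the full analogue of Theorem~\ref{teo:local}. The range of nonexistence stated in \cite{dL} for this case is $c>\sqrt{2a}$.

\subsection{Outline of the proofs and organization of the paper}
We obtain the waves as limits of mountain pass solutions on large tori. Tori were used for $W=\delta$ in \cite{BOS,BGS,MSR}. Ours are very elongated, which prevents the solutions from degenerating into plane waves. Section~\ref{sec:sol} contains the compactness argument. Section~\ref{sec:mp} establishes the mountain pass geometry, uniformly in the torus and up to the Landau speed. The energy is then bounded by the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J99}, combined with Fatou's lemma as in \cite{BR}.

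For Theorem~\ref{teo:all} we let the transverse period of the torus vary. Transverse dilations go back to \cite{Ma}, and the use of a dilation as an extra parameter is in the spirit of \cite{J97}. This bounds $\nabla_\perp v$ in $L^2$, but it does not bound the energy. In \cite{BR,GLQW} that gap is closed by using the classification of the one-dimensional solutions, which is not available here. We replace it by the a priori estimate of Proposition~\ref{prop:apriori}, which holds for every linearly stable potential satisfying \ref{H1} and \ref{H4}. It is proved in Section~\ref{sec:apriori} by Fourier analysis and the isoperimetric inequality in the transverse plane.

Section~\ref{sec:main} completes the proofs. Theorem~\ref{teo:non} is proved there by the Fourier method of \cite{Gr,dL}.

\medskip\noindent\textbf{Notations.}
We write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$, $\norm\cdot_q$ for the $L^q$ norm, and $\wh f(\xi)=\int fe^{-ix\cdot\xi}dx$. To a function $v$ we associate
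\[
\rho=\abs v,\quad \eta=1-\rho^2,\quad V=W*\eta,\quad j=\langle i\nabla v,v\rangle,\quad \NN(v)=\norm{\nabla v}_2^2+\norm\eta_2^2 .
\]
Where $v=\rho e^{i\theta}$, we have $j=-\rho^2\nabla\theta$. From now on $N\in\{2,3\}$ and all potentials satisfy \ref{H1}.

\section{Regularity and compactness of solutions}\label{sec:sol}
For $c>0$ we set
\[
\Lambda(\xi)=\abs\xi^2+2\wh W(\xi)-c^2\xi_1^2/\abs\xi^2 .
\]
We call $(W,c)$ \emph{admissible} if $\inf_{\xi\neq0}\Lambda>0$. This is equivalent to \ref{H2} together with $c<c_L(W)$. For $\kappa>0$, let $\Ad_\kappa$ be the set of pairs such that
\[
\norm{\wh W}_\infty\le1/\kappa,\qquad\kappa\le c\le1/\kappa,\qquad\Lambda(\xi)\ge\kappa(1+\abs\xi^2).
\]
An admissible pair lies in some $\Ad_\kappa$, together with all the pairs close to it for the norm $\norm{\wh W}_\infty+\abs c$.

A \emph{torus of size $L\ge9$} is
\[
\T=\R^N/(L^2\Z\times\ell\Z^{N-1}),\qquad L/3\le\ell\le L .
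\]
On $\T$, the operator $W*$ is the Fourier multiplier with symbol $\wh W$. To define $\wh W(0)$, we fix a sequence tending to $0$ along which the Fourier transforms of the finitely many potentials under discussion converge, and we take the limit. This definition is linear in $W$. With the convention that $\xi_1\xi/\abs\xi^2=0$ at $\xi=0$, the inequalities defining $\Ad_\kappa$ also hold at the origin. The momentum on $\T$ is $p(v)=\frac12\int_\T j_1$.

Below, $\Omega$ is either $\R^N$ or a torus. A \emph{solution on $\Omega$} is a solution $v\in H^1_{\loc}(\Omega)$ of \eqref{TW} with $\NN(v)<\infty$. Unless stated otherwise, constants do not depend on $\Omega$.

\begin{lema}\label{lem:reg}
Let $v$ be a solution on $\Omega$. Then $\norm v_{C^{0,1/4}}$ is bounded in terms of upper bounds for $c$, $\norm{\wh W}_\infty$ and $\NN(v)$. Moreover, $\eta,\nabla v\in H^k(\Omega)$ for all $k$.
\end{lema}
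\begin{proof}
On each unit ball, $v$ is bounded in $H^1\subset L^6$ and $V$ is bounded in $L^2$. Hence $\Delta v$ is bounded in $L^{3/2}$, and $v$ is bounded in $W^{2,3/2}\subset L^{14}$ on a smaller ball. Then $\Delta v$ is bounded in $L^{7/4}$, and $v$ in $W^{2,7/4}\subset C^{0,1/4}$ on a still smaller ball.

Since $v$ is bounded, $\nabla\eta$ and $\Delta v$ belong to $L^2(\Omega)$. Finally, if $\eta,\nabla v\in H^k$ with $k\geq1$, then $vV\in H^k$. Therefore $\nabla v\in H^{k+1}$ and $\eta\in H^{k+1}$.
\end{proof}

Taking the scalar product of \eqref{TW} with $v$ and with $iv$, we get
\begin{equation}\label{hydro}
-\tfrac12\Delta\eta+V+cj_1=Q:=\abs{\nabla v}^2+\eta V,\qquad \dv j=-\tfrac c2\ptl_1\eta .
\end{equation}
Let $\PP$ be the orthogonal projection of $L^2(\Omega)^N$ onto the divergence-free fields, and let $A=\PP j$. Then \eqref{hydro} becomes
\begin{equation}\label{fourier}
\wh j=-\frac c2\,\frac{\xi_1\xi}{\abs\xi^2}\,\wh\eta+\wh A,\qquad\frac12\Lambda\,\wh\eta=\wh Q-c\wh A_1 .
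\end{equation}

\begin{lema}\label{lem:small}
There is $\ve_0=\ve_0(\kappa)\in(0,1/4]$ with the following property. Let $(W,c)\in\Ad_\kappa$ and let $v$ be a solution on $\Omega$ with $\norm\eta_\infty\le\ve_0$. If $v=\rho e^{i\theta}$ for a real function $\theta$ defined on $\Omega$, then $v$ is trivial.
\end{lema}
\begin{proof}
Since $j=-\nabla\theta+\eta\nabla\theta$, we have $A=\PP(\eta\nabla\theta)$, so that $\norm A_2\le\ve_0\norm{\nabla\theta}_2$. The first identity in \eqref{fourier} gives $\norm{\nabla\theta}_2\le c\norm\eta_2$. Hence $\norm{\nabla v}_2\le C\norm\eta_{H^1}$. The second identity then gives
\[
\frac\kappa2\norm\eta_{H^1}^2\le\int_\Omega\eta\,(Q-cA_1)\le C\ve_0\norm\eta_{H^1}^2 .
\]
For $\ve_0$ small, $\eta=0$ and $\nabla\theta=0$.
\end{proof}

\begin{lema}\label{lem:comp}
Let $(W_n,c_n)\in\Ad_\kappa$, with $\wh W_n\to\wh W$ uniformly and $c_n\to c$. Let $v_n$ be nontrivial solutions on $\Omega_n$ for these data, with $\NN(v_n)\le M$. Assume that either $\Omega_n=\R^N$ for all $n$, or the $\Omega_n$ are tori of sizes $L_n\to\infty$ and $\abs{p(v_n)}\le M$. Then \eqref{TW} has a nontrivial solution $v$ on $\R^N$ with
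\[
\NN(v)\le M,\qquad\norm{\nabla_\perp v}_2\le\sup_n\norm{\nabla_\perp v_n}_2 .
\]
\end{lema}
\begin{proof}
We claim that $\norm{\eta_n}_\infty>\ve_0$ for $n$ large. On $\R^N$ this follows from Lemma~\ref{lem:small}. On a torus $\T$, suppose that $\norm{\eta_n}_\infty\le\ve_0$. Then $v_n=\rho_ne^{i\theta}$ on $\R^N$, where $\theta-k\cdot x$ is periodic for some $k$ in the dual lattice. We have
\[
\abs k^2\abs\T\le\norm{\nabla\theta}_2^2\le2M,\qquad
\abs{k_1}\abs\T=\Big|\int_\T\eta_n\ptl_1\theta-2p(v_n)\Big|\le4M .
\]
If $k_\perp\ne0$, then $\abs k^2\abs\T\ge L_n^2\ell^{N-3}\ge L_n$. If $k_1\ne0$, then $\abs{k_1}\abs\T\ge\ell^{N-1}\geq L_n/3$. Thus $k=0$ for $n$ large, and Lemma~\ref{lem:small} gives a contradiction.

After a translation, $\abs{\eta_n(0)}>\ve_0$. By Lemma~\ref{lem:reg}, a subsequence of $v_n$ converges to some $v$, locally uniformly and weakly in $H^1_{\loc}(\R^N)$. The limit satisfies the two stated bounds, and $\abs{\eta(0)}\ge\ve_0$.

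It remains to see that $W_n*\eta_n\to W*\eta$ weakly in $L^2_{\loc}$. This is clear on $\R^N$. In the case of tori, take $\varphi,\psi\in C_0^\infty(\R^N)$ and regard them as functions on $\Omega_n$. By \ref{H1} and the convergence of Riemann sums over the dual lattices,
\[
\norm{W*\varphi-\psi}_{L^2(\Omega_n)}^2=\frac1{\abs{\Omega_n}}\sum_\xi\abs{\wh W\wh\varphi-\wh\psi}^2(\xi)\longrightarrow\norm{W*\varphi-\psi}_{L^2(\R^N)}^2 .
\]
Consequently,
\[
\limsup_n\Big|\int(W_n*\eta_n)\varphi-\int\eta\psi\Big|\le M^{1/2}\norm{W*\varphi-\psi}_{L^2(\R^N)} .
\]
We conclude by letting $\psi\to W*\varphi$ in $L^2(\R^N)$.
\end{proof}

\section{Mountain pass solutions on tori}\label{sec:mp}
We set
\[
K(v)=\frac12\int\abs{\nabla v}^2,\qquad U_W(v)=\frac14\int\eta\,(W*\eta),\qquad E_W=K+U_W .
\]
On a torus, the action $S_{W,c}=E_W-cp$ is of class $C^1$ on $H^1(\T)$, and its critical points are the solutions on $\T$. Since $H^1(\T)$ embeds compactly in $L^4(\T)$, its derivative is a compact perturbation of $1-\Delta$. Hence bounded Palais--Smale sequences have convergent subsequences.

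\begin{lema}\label{lem:coer}
Let $W$ satisfy \ref{H1}--\ref{H3}. For every $v\in H^1_{\loc}(\Omega)$ with $\NN(v)<\infty$,
\[
U_W(v)\ge-\frac{\sigma^2}2K(v),\qquad\NN(v)\le C\big(E_W(v)+E_W(v)^2\big).
\]
\end{lema}
\begin{proof}
From the identity $(1-s^2)(1-t^2)=(1-st)^2-(s-t)^2$ we get
\[
4U_W\ge\int\eta\,(\mu*\eta)\ge-\int\norm{\rho-\rho(\cdot-z)}_2^2\,d\mu(z)\ge-\int\norm{z\cdot\nabla\rho}_2^2\,d\mu(z)\ge-2\sigma^2K .
\]
This is the first inequality, and it implies $K\le CE_W$.

By \ref{H1} and \ref{H2}, there are $C,C'>0$ such that $1\le C\wh W(\xi)+C'\abs\xi^2/(1+\abs\xi^2)$. Thus
\[
\norm\eta_2^2\le4CE_W+C'\norm{\nabla\eta}_{H^{-1}}^2 .
\]
Since $\abs{\nabla\eta}\le2(1+\abs\eta^{1/2})\abs{\nabla v}$ and $L^{4/3}\subset H^{-1}$, we have $\norm{\nabla\eta}_{H^{-1}}^2\le CK(1+\norm\eta_2)$. The second inequality follows.
\end{proof}

The next lemma needs no sign condition on the energy. Its first part uses a splitting into low and high frequencies, as in \cite{Ge}. The test function in the second part is a vortex pair or a vortex ring, as in \cite[Lemma~4.4]{Ma}.

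\begin{lema}\label{lem:geom}
Given $\kappa>0$, there exist $m_0,m_1>0$ and a Lipschitz function $v_*$, equal to $1$ outside a compact set, such that the following holds for all $(W,c)\in\Ad_\kappa$ and all tori $\T$ of large enough size.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On every continuous path in $H^1(\T)$ that joins $1$ to a point where $S_{W,c}<0$, the maximum of $S_{W,c}$ is at least $m_0$.
\item For $s\in[0,1]$, the function $v_*^s(x)=v_*(x_1,e^sx_\perp)$ satisfies $S_{W,c}(v_*^s)<0$. Moreover, $S_{W,c}\le m_1$ on the segment from $1$ to $v_*^s$.
\end{enumerate}
\end{lema}
\begin{proof}
(i) Let $r>0$ be small. Let $v$ be a point of the path such that $\NN\le r^2$ on the part of the path between $1$ and $v$, and put $\ve^2=\NN(v)$. We prove that $S_{W,c}(v)\ge\ve^2/C$. It follows that the path reaches $\NN=r^2$, which gives (i) with $m_0=r^2/C$.

Let $v_0=\varphi*v$, where $\varphi$ is a fixed mollifier supported in the unit ball. By the Poincar\'e inequality and $\abs{1-\rho}\le\abs\eta$,
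\[
\big|1-\abs{v_0(x)}\big|+\abs{\nabla v_0(x)}\le C\big(\norm{\nabla v}_{L^2(B(x,1))}+\norm\eta_{L^2(B(x,1))}\big).
\]
So the left-hand side is $O(\ve)$ in $L^2\cap L^\infty$. We also have $\norm{v-v_0}_{H^1}\le C\ve$. For $r$ small, the same estimates along the path show that $v_0/\abs{v_0}$ is homotopic to a constant. Hence $v_0=\abs{v_0}e^{i\theta}$ with $\theta$ periodic. Writing $v=e^{i\theta}(1+z)$, we obtain
\[
\norm z_{H^1}+\norm{\nabla\theta}_2+\norm{\nabla\theta}_\infty\le C\ve .
\]
Let $z=z_1+iz_2$ and $\phi=\theta+z_2$. Then
\begin{gather*}
e^{-i\theta}\nabla v=\nabla z_1+i\nabla\phi+iz\nabla\theta,\qquad\eta=-2z_1-\abs z^2,\\
2p(v)=\int_\T\eta\,\ptl_1\theta-2\int_\T z_1\ptl_1z_2 .
\end{gather*}
The terms $z\nabla\theta$ and $\abs z^2$ are $O(\ve^2)$ in $L^2$. Therefore, up to an error $O(\ve^3)$, the quantity $2S_{W,c}(v)$ equals
\begin{multline*}
\int_\T\Big(\abs{\nabla z_1}^2+2z_1(W*z_1)+\abs{\nabla\phi}^2+2cz_1\ptl_1\phi\Big)\\
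=\frac1{\abs\T}\sum_\xi\Big(\Lambda\abs{\wh z_1}^2+\Big|\abs\xi\wh\phi-ic\frac{\xi_1}{\abs\xi}\wh z_1\Big|^2\Big)
\ge\frac1C\big(\norm{z_1}_{H^1}^2+\norm{\nabla\phi}_2^2\big).
\end{multline*}
The same formulas give $\ve^2\le4(\norm{z_1}_{H^1}^2+\norm{\nabla\phi}_2^2)+C\ve^3$. The claim follows for $r$ small.

(ii) For $R$ large, let $t=R-\abs{x_\perp}$ and $v_*=\rho e^{i\theta}$, where
\[
\rho=\min\{1,\abs{x_1}+\abs t\},\qquad
\theta=\begin{cases}-\pi(1+x_1/t)&\text{if }\abs{x_1}<t,\\0&\text{otherwise.}\end{cases}
\]
In the region $\abs{x_1}<t$ we have $\abs{\nabla\theta}\le C/t$ and $j_1=\pi\rho^2/t$. Outside this region, $j_1=0$. Thus $v_*$ is Lipschitz and
\[
\NN(v_*)\le CR^{N-2}\log R,\qquad p(v_*)\ge(R-1)^{N-1}.
\]
Passing to $v_*^s$ changes these bounds by bounded factors. Since $S_{W,c}\le C\NN-cp$, the action of $v_*^s$ is negative for a suitable $R=R(\kappa)$. On the segment from $1$ to $v_*^s$, both $\NN$ and $\abs p$ are bounded in terms of $R$.
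\end{proof}

We need the following version of the monotonicity trick. In case (b) the family is not required to be monotone. We write
\[
D_+m(t)=\liminf_{h\to0^+}\frac{m(t+h)-m(t)}h .
\]

\begin{lema}\label{lem:trick}
Fix a torus $\T$, a point $v_*\in H^1(\T)$ and a compact interval $I$. Let $(\Phi_t)_{t\in I}$ be $C^1$ functionals on $H^1(\T)$ whose bounded Palais--Smale sequences have convergent subsequences. Put $m(t)=\inf_\gamma\max_\gamma\Phi_t$, where $\gamma$ runs over the continuous paths from $1$ to $v_*$. Assume that $\Phi_t(1),\Phi_t(v_*)\le0<m(t)$, and that $\dot\Phi_t(v)=\ptl_t\Phi_t(v)$ exists and is bounded and uniformly continuous in $(t,v)$ on bounded sets. Assume also that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dot\Phi_t\ge0$ does not depend on $t$ and tends to $+\infty$ as $\norm v_{H^1}\to\infty$, or
\item $\inf_t\Phi_t(v)\to+\infty$ as $\norm v_{H^1}\to\infty$.
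\end{enumerate}
If $t<\max I$, $M>0$ and $D_+m(t)<M$, then $\Phi_t$ has a critical point $v$ with $\Phi_t(v)=m(t)$ and $\dot\Phi_t(v)\le M+2$.
\end{lema}
\begin{proof}
Choose $h_n\to0^+$ and paths $\gamma_n$ with $\max_{\gamma_n}\Phi_{t+h_n}\le m(t)+(M+1)h_n$. Let $\Sigma_n$ be the set of points of $\gamma_n$ where $\Phi_t\ge m(t)-h_n$. On $\Sigma_n$,
\[
(\Phi_{t+h_n}-\Phi_t)/h_n\le M+2 .
\]
In case (a), this shows that the sets $\Sigma_n$ are uniformly bounded. In case (b), the whole paths are uniformly bounded. In both cases, $\dot\Phi_t\le M+2+o(1)$ on $\Sigma_n$, and $\max_{\gamma_n}\Phi_t\le m(t)+\ve_n$ with $\ve_n=Ch_n$.

For $n$ large there is a point $v_n$ such that
\[
\operatorname{dist}(v_n,\Sigma_n)\le2\sqrt{\ve_n},\qquad\abs{\Phi_t(v_n)-m(t)}\le2\ve_n,\qquad\norm{\Phi_t'(v_n)}<8\sqrt{\ve_n}.
\]
Otherwise the quantitative deformation lemma \cite[Lemma~2.3]{Wi} would give a continuous map that does not increase $\Phi_t$, fixes $1$ and $v_*$, and sends $\Sigma_n$ into $\{\Phi_t\le m(t)-\ve_n\}$. The image of $\gamma_n$ would contradict the definition of $m(t)$. Thus $(v_n)$ is a bounded Palais--Smale sequence, and any limit point has the required properties.
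\end{proof}

\begin{prop}\label{prop:ae}
Let $W$ satisfy \ref{H1}--\ref{H3} and let $Z$ satisfy \ref{H1}. For almost every $c>0$ such that $(W+cZ,c)$ is admissible, equation \eqref{TW} with the potential $W+cZ$ has a nontrivial solution in $\E(\R^N)$.
\end{prop}
\begin{proof}
Put $t=1/c$. The set of $t$ for which the pair is admissible is open, so it suffices to consider a compact interval $I$ in it. All the corresponding pairs lie in one set $\Ad_\kappa$. For $L$ a large integer, consider on the torus with $\ell=L$ the functionals
\[
\Phi_t=tS_{W+Z/t,\,1/t}=tE_W+U_Z-p .
\]
By Lemmas~\ref{lem:coer} and~\ref{lem:geom}, they satisfy the hypotheses of Lemma~\ref{lem:trick}(a). The level $m_L(t)$ is nondecreasing in $t$ and lies in $[tm_0,tm_1]$. By Fatou's lemma,
\[
\int_I\liminf_{L\to\infty}m_L'(t)\,dt\le m_1\max I .
\]
Hence, for almost every $t$, the derivatives $m_L'(t)$ exist and are bounded along a sequence $L\to\infty$. Lemma~\ref{lem:trick} gives solutions $v_L$ with $E_W(v_L)$ bounded. They are nontrivial because $\Phi_t(v_L)>0$. By Lemma~\ref{lem:coer}, $\NN(v_L)$ is bounded, and then so is $p(v_L)=(tE_W+U_Z-\Phi_t)(v_L)$. Lemma~\ref{lem:comp} concludes the proof.
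\end{proof}

\section{A priori estimates in dimension three}\label{sec:apriori}
In this section $N=3$. The main estimate states that the transverse derivatives of a wave control its whole energy.

\begin{prop}\label{prop:apriori}
Let $(W,c)\in\Ad_\kappa$, with $W$ satisfying \ref{H4}. Let $v$ be a solution on $\R^3$, and put
\[
Y=1+\norm{\nabla_\perp v}_{H^1}+\norm{\nabla_\perp\eta}_2 .
\]
Then $\NN(v)\le CY^{21}$, where $C$ depends only on $\kappa$ and $\sup\abs\xi\abs{\nabla\wh W}$.
\end{prop}
\begin{proof}
We may assume that $X:=\NN(v)^{1/2}\ge1$. We write $x=(x_1,y)$ and denote by $\norm\cdot_{q,r}$ the norm of $L^q_y(L^r_{x_1})$. The Sobolev inequality in $x_1$, Minkowski's inequality and the Sobolev inequality in $y$ give
\begin{equation}\label{mixed}
\norm f_{q,r}\le C\,\big\|\abs{\xi_\perp}^{1-2/q}\abs{\xi_1}^{1/2-1/r}\wh f\,\big\|_2,\qquad2\le q,r<\infty .
\end{equation}
The vector $F=(\nabla v,\eta,V)$ satisfies $X\le\norm F_2\le CX$ and $\norm{\nabla_\perp F}_2\le CY$. Hence
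\begin{equation}\label{Fq}
\norm F_{q,2}\le CX^{2/q}Y^{1-2/q}.
\end{equation}
We put $h(y)=\norm{F(\cdot,y)}_{L^2(\R)}$, so that
\[
X\le\norm h_2\le CX,\qquad\norm{\nabla h}_2\le CY .
\]
The idea is that $h$ can rarely take small nonzero values, and that this prevents it from being large on a large set.

\emph{Step 1: the field $A$.}
We have $\ptl_kj_l-\ptl_lj_k=2\langle i\ptl_lv,\ptl_kv\rangle$. For $k\ne l$, at least one of the two derivatives is transverse. By the embedding $L^{6/5}\subset\dot H^{-1}$, \eqref{mixed} and \eqref{Fq},
\begin{equation}\label{estA}
\norm A_2\le C\norm{\curl j}_{6/5}\le C\norm{\nabla_\perp v}_{2,3}\norm{\nabla v}_{3,2}\le CY^{4/3}X^{2/3}.
\end{equation}

\emph{Step 2: the term $Q$.}
For fixed $x_1$, the Sobolev and Gagliardo--Nirenberg inequalities in $\R^2$ give
\[
\norm{Q}_{\dot H^{1/2}_y}\le C\norm{\nabla_\perp Q}_{L^{4/3}_y}\le C\norm F_{L^4_y}\norm{\nabla_\perp F}_{L^2_y}\le C\norm F_{L^2_y}^{1/2}\norm{\nabla_\perp F}_{L^2_y}^{3/2}.
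\]
Let $\zeta(\xi)=\min\{1,\abs{\xi_\perp}/\abs{\xi_1}\}$, so that $\int\zeta^2d\xi_1=4\abs{\xi_\perp}$. If $\widetilde Q$ denotes the Fourier transform in $y$, then $\abs{\wh Q(\xi)}\le\int\abs{\widetilde Q(x_1,\xi_\perp)}\,dx_1$. By the Minkowski and H\"older inequalities,
\begin{equation}\label{estQ}
\norm{\zeta\wh Q}_2\le C\int_\R\norm{Q(x_1,\cdot)}_{\dot H^{1/2}}\,dx_1\le CY^{3/2}X^{1/2}.
\end{equation}

\emph{Step 3: reduction to lines.}
Let $f$ be one of the functions $\eta$, $\ptl_1\eta$, $V$, $j_1-A_1$. By \eqref{fourier}, $\wh f=\mathfrak m\,(\wh Q-c\wh A_1)$, where $\mathfrak m$ is the product of $2/\Lambda$ with $1$, $i\xi_1$, $\wh W$ or $-c\xi_1^2/(2\abs\xi^2)$, respectively. In each case
\[
\abs{\mathfrak m(\xi)}\le C(1+\abs\xi)^{-1},\qquad\abs\xi\abs{\nabla\mathfrak m(\xi)}\le C .
\]
Thus $\mathfrak m_0(\xi_1):=\mathfrak m(\xi_1,0)$ is bounded in $L^2(\R)$, and $\abs{\mathfrak m-\mathfrak m_0}\le C\zeta$. Let $f_0$ be defined by $\wh f_0=\mathfrak m_0\wh Q$. By \eqref{estA} and \eqref{estQ},
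\[
\norm{f-f_0}_2\le CY^{3/2}X^{2/3}.
\]
Since $\mathfrak m_0$ acts only in the variable $x_1$,
\[
\norm{f_0(\cdot,y)}_{L^2(\R)}\le C\norm{Q(\cdot,y)}_{L^1(\R)}\le Ch(y)^2 .
\]
Adding $A_1$ and $\nabla_\perp v$ to the error terms, we find a function $g\geq0$ on $\R^2$ such that
\begin{equation}\label{lines}
\begin{gathered}
\norm{(\eta,\ptl_1\eta,V,j_1,\nabla_\perp v)(\cdot,y)}_{L^2(\R)}\le Ch(y)^2+g(y)\quad\text{a.e.},\\
\norm g_2\le CY^{3/2}X^{2/3}.
\end{gathered}
\end{equation}

If $h(y)\le1/2$, then on the corresponding line
\[
\sup\abs{1-\rho}^2\le\norm\eta_{L^2(\R)}\norm{\ptl_1v}_{L^2(\R)}\le1/4,
\]
so $\rho\ge1/2$ there. Since $\rho^2\abs{\ptl_1v}^2=\frac14(\ptl_1\eta)^2+j_1^2$, inequality \eqref{lines} gives $h\le C(h^2+g)$ at such points. Hence there is a constant $\tau>0$ such that
\begin{equation}\label{gap}
h\le Cg\quad\text{a.e. on }\{h\le\tau\}.
\end{equation}

\emph{Step 4: the isoperimetric inequality.}
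By \eqref{gap}, the set $\Sigma=\{\tau/2<h<\tau\}$ satisfies $\abs\Sigma^{1/2}\le C\norm g_2$. We apply the inequality $\norm\psi_2\le C\norm{\nabla\psi}_1$ in $\R^2$ to $\psi=\min\{(h-\tau/2)^+,\tau/2\}$ and obtain
\[
\abs{\{h>\tau\}}^{1/2}\le C\int_\Sigma\abs{\nabla h}\le CY\norm g_2 .
\]
Moreover, $\norm h_4^2\le C\norm h_2\norm{\nabla h}_2\le CXY$. Therefore
\[
X^2\le\int_{\{h\le\tau\}}h^2+\norm h_4^2\,\abs{\{h>\tau\}}^{1/2}\le C\norm g_2^2+CXY^2\norm g_2 .
\]
It follows that $X\le CY^2\norm g_2\le CY^{7/2}X^{2/3}$, that is, $X^2\le CY^{21}$.
\end{proof}

We now turn to the potentials of Theorem~\ref{teo:all}. Let $T$ be the Fourier multiplier with symbol $\xi_\perp\cdot\nabla_\perp\wh W(\xi)$, taken to be $0$ at the origin, and let
\[
\RR(v)=\frac14\int_\Omega\eta\,T\eta .
\]
In case \ref{A}, $\RR\ge0$. In case \ref{B} we use a maximum principle.

\begin{lema}\label{lem:max}
Assume \ref{B}, and suppose that $\vartheta:=\frac23w_2\big(1+\frac{c^2}{4w_0}\big)\le1$. Then every solution on $\Omega$ satisfies
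\[
w_2\norm v_\infty^2\le3\vartheta,\qquad\RR(v)\ge-\vartheta\norm{\nabla_\perp v}_2^2 .
\]
In particular this holds, with $\vartheta<1$, for $c<c_L(W)$.
\end{lema}
\begin{proof}
Let $k^2=w_0+c^2/4$ and $M=\sup\rho^2$. We show that $M\le2k^2/w_0$, which is the first inequality. We may assume that $M>1$, so that $M=\rho^2(x_0)$ for some $x_0$. Since $V=w_0-W*\rho^2$, equation \eqref{hydro} gives
\[
\tfrac12\Delta\rho^2=\abs{\nabla v}^2-cj_1-\rho^2V\ge(W*\rho^2-k^2)\rho^2 .
\]
At the point $x_0$ this yields $(W*\rho^2)(x_0)\le k^2$. It also shows that $\Delta\rho^2\ge-2k^2M$, so that $\rho^2+\frac13k^2M\abs{x-x_0}^2$ is subharmonic on $\R^3$. As $W$ is radial and nonnegative, the mean value inequality gives
\[
(W*\rho^2)(x_0)\ge M\big(w_0-\tfrac13k^2w_2\big)=Mw_0(1-\vartheta/2)\ge Mw_0/2 .
\]
This proves the bound on $M$.

The radial derivative of $\wh W$ is at most $w_2\abs\xi/3$ in absolute value. Hence $\abs{\xi_\perp\cdot\nabla_\perp\wh W}\le w_2\abs{\xi_\perp}^2/3$, and
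\[
\RR(v)\ge-\frac{w_2}{12}\norm{\nabla_\perp\eta}_2^2\ge-\frac{w_2M}3\norm{\nabla_\perp v}_2^2\ge-\vartheta\norm{\nabla_\perp v}_2^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:bound}
Assume \ref{A} or \ref{B}, and let $J\subset(0,c_L(W))$ be compact. If $v$ is a solution on $\R^3$ with $c\in J$ and $\norm{\nabla_\perp v}_2\le M$, then $\NN(v)\le C(W,J,M)$.
\end{cor}
\begin{proof}
We keep the notation of Proposition~\ref{prop:apriori} and assume that $X\ge1$. For $k=2,3$, differentiate \eqref{TW} in $x_k$ and take the scalar product with $\ptl_kv$. This gives
\[
\norm{\nabla\ptl_kv}_2^2+\frac12\int\ptl_k\eta\,(W*\ptl_k\eta)=c\int\langle i\ptl_1\ptl_kv,\ptl_kv\rangle+\int V\abs{\ptl_kv}^2 .
\]
In case \ref{A}, the second term controls $\norm{\ptl_k\eta}_2^2$. In case \ref{B}, $\norm{\ptl_k\eta}_2\le CM$ by Lemma~\ref{lem:max}. In both cases, with $q=84$ and $1/q+1/q'=1$,
\[
Y^2\le C+C\int\abs V\abs{\nabla_\perp v}^2\le C+C\norm V_{q,2}\norm{\nabla_\perp v}_{2q',4}^2 .
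\]
By \eqref{mixed} and interpolation,
\[
\norm{\nabla_\perp v}_{2q',4}\le C\norm{\nabla_\perp v}_{H^{1/4+1/q}}\le CY^{1/4+1/q}.
\]
Together with \eqref{Fq}, this gives $Y^2\le CX^{2/q}Y^{3/2}$, so that $Y\le CX^{4/q}=CX^{1/21}$. Proposition~\ref{prop:apriori} now yields $X^2\le CX$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{teo:ae}]
This is Proposition~\ref{prop:ae} with $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:gen}]
In case (i), let $W'=W+(1+\norm{\wh W}_\infty)\delta$ and $Z=\delta$. In case (ii), let $W'=g_0W$ with $g_0>0$ small, and $Z=W$. In both cases $W'$ satisfies \ref{H1}--\ref{H3}, and the potentials in the statement are of the form $W'+\lambda Z$.

Let $\mathcal O$ be the open set of $(\lambda,c)$ such that $(W'+\lambda Z,c)$ is admissible. Let $\mathcal G\subset\mathcal O$ be the subset where a nontrivial solution on $\R^N$ exists. By Lemma~\ref{lem:comp}, the set of parameters that admit a nontrivial solution with $\NN\le n$ is closed in $\mathcal O$ for each $n$. Hence $\mathcal G$ is measurable.

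For every $\beta\in\R$, Proposition~\ref{prop:ae} applied to $W'$ and $\beta Z$ shows that
\[
\{c>0:(\beta c,c)\in\mathcal O\setminus\mathcal G\}
\]
is a null set. By Fubini's theorem and the change of variables $\lambda=\beta c$, the set $\mathcal O\setminus\mathcal G$ is null. Thus almost all its sections at fixed $\lambda$ are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:all}]
Fix $c\in(0,c_L(W))$, and choose $\kappa$ such that $(W,c')\in\Ad_\kappa$ for all $c'\in[c/2,c]$. Let $\ve\in(0,1]$ and let $L$ be large.

\emph{Step 1: a family of functionals.}
For $s\in[0,1]$, let $\T^s$ be the torus of size $L$ with $\ell=e^{-s}L$. If $u\in H^1(\T^0)$, then $u^s(x)=u(x_1,e^sx_\perp)$ belongs to $H^1(\T^s)$. We define
\[
\Phi_s(u)=(1+\ve s)E_W(u^s)-cp(u^s)=(1+\ve s)\,S_{W,\,c/(1+\ve s)}(u^s).
\]
The norm $\norm{\nabla_\perp u^s}_2$ does not depend on $s$. The quantities $\norm{\ptl_1u^s}_2^2$ and $p(u^s)$ are proportional to $e^{-2s}$. Finally, $U_W(u^s)$ equals $e^{-2s}$ times the potential energy of $u$ for the symbol $\wh W(\xi_1,e^s\xi_\perp)$. Therefore, with $v=u^s$,
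\begin{equation}\label{dots}
\dot\Phi_s(u)=\ve E_W(v)-2\Phi_s(u)+(1+\ve s)\big(\norm{\nabla_\perp v}_2^2+\RR(v)\big).
\end{equation}
When $u$ is bounded in $H^1(\T^0)$, the function $1-\abs u^2$ stays in a compact subset of $L^2$. The symbols involved are bounded, and continuous in $s$ at each frequency. So $\dot\Phi_s(u)$ is bounded and uniformly continuous on bounded sets.

Next we check that $U_W(v)\ge C_L^{-1}\norm v_2^4-C_L$, with a constant that depends on $L$. In case \ref{A} this follows from $\inf\wh W>0$. In case \ref{B},
\[
4U_W(v)=\int\rho^2(W*\rho^2)-2w_0\norm v_2^2+w_0\abs{\T^s},
\]
and $W\ge\beta>0$ on some ball centered at the origin. Cutting the torus into a fixed number of small cells $P$, we bound the first term from below by $\beta\sum_P(\int_P\rho^2)^2\ge C_L^{-1}\norm v_2^4$.

Since $2\abs{p(v)}\le\norm{\nabla v}_2\norm v_2$, condition (b) of Lemma~\ref{lem:trick} holds. By Lemma~\ref{lem:geom}, the other hypotheses of Lemma~\ref{lem:trick} hold as well, and $m_0\le m(s)\le2m_1$.

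\emph{Step 2: solutions with bounded transverse energy.}
The function $m$ is upper semicontinuous, being an infimum of continuous functions. Hence the set
\[
\{s\in[0,1]:m(s)\ge m(0)+2m_1s\}
\]
is closed. It contains $0$ but not $1$. At its largest element $s$ we have $D_+m(s)\le2m_1$. Lemma~\ref{lem:trick} and \eqref{dots} give a nontrivial solution $v$ on $\T^s$, of speed $c/(1+\ve s)$, such that
\[
\ve E_W(v)+(1+\ve s)\big(\norm{\nabla_\perp v}_2^2+\RR(v)\big)\le6m_1+3 .
\]
Here $E_W(v)\ge0$ by Lemma~\ref{lem:coer}. We also have $\RR(v)\ge-\vartheta\norm{\nabla_\perp v}_2^2$, where $\vartheta=0$ in case \ref{A}, and $\vartheta<1$ is the constant of Lemma~\ref{lem:max} for the speed $c$ in case \ref{B}. Thus
\[
\norm{\nabla_\perp v}_2\le M,\qquad E_W(v)\le M/\ve,
\]
with $M$ independent of $L$ and $\ve$.

For fixed $\ve$, Lemma~\ref{lem:coer} bounds $\NN(v)$ independently of $L$. The momentum is then bounded too, because $0<m(s)\le2m_1$. Letting $L\to\infty$ along a subsequence and using Lemma~\ref{lem:comp}, we obtain a nontrivial solution $v_\ve$ on $\R^3$. Its speed $c_\ve$ lies in $[c/(1+\ve),c]$, and $\norm{\nabla_\perp v_\ve}_2\le M$.

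\emph{Step 3: conclusion.}
By Corollary~\ref{cor:bound}, $\NN(v_\ve)$ is bounded independently of $\ve$. As $\ve\to0$ we have $c_\ve\to c$, and Lemma~\ref{lem:comp} gives a nontrivial solution of speed $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:non}]
Let $v$ be a solution on $\R^3$. By Lemma~\ref{lem:reg}, $\rho\to1$ at infinity, so $v=\rho e^{i\theta}$ outside a ball. Let $\chi$ be a smooth function that vanishes near this ball and equals $1$ outside a larger one. The field $G=j+\nabla(\chi\theta)$ equals $\eta\nabla\theta$ near infinity. Hence $G\in L^1\cap L^2$ and $A=\PP G$. By \eqref{fourier},
\[
\tfrac12\Lambda\wh\eta=H:=\wh Q-c\wh G_1+c\,\xi_1\,\xi\cdot\wh G/\abs\xi^2 ,
\]
where $\wh Q$ and $\wh G$ are continuous.

Near a point $\xi\ne0$ where $\Lambda=0$ and $\nabla\Lambda\ne0$, the function $1/\Lambda$ is not square integrable. Since $\wh\eta\in L^2$, $H$ vanishes at every such point. If such points $\xi_n$ tend to $0$ and $\xi_n/\abs{\xi_n}\to e$, it follows that $e$ is a zero of the real quadratic form
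\[
q_v(\xi)=\big(\wh Q(0)-c\wh G_1(0)\big)\abs\xi^2+c\,\xi_1\,\xi\cdot\wh G(0).
\]

(i) Here $\Lambda(re)=r^2+q(e)$ for $\abs e=1$, where
\[
q(\xi)=2(a-b)\abs\xi^2+6b(d\cdot\xi)^2-c^2\xi_1^2 .
\]
The form $q$ is positive definite on the plane $\xi_1=0$, and it takes negative values because $c>c_L(W)$. So it has signature $(2,1)$. When $q(e)<0$, the function $r\mapsto\Lambda(re)$ has a simple zero at $r=(-q(e))^{1/2}$. Letting $e$ approach the cone $\{q=0\}$, we see that $q_v$ vanishes on this cone. Therefore $q_v=\lambda q$ for some $\lambda\in\R$.

On the plane $\xi_1=0$, the form $q_v$ is a multiple of $\abs\xi^2$. The form $q$ is not, since $d\ne\pm e_1$. Thus $\lambda=0$, and
\[
0=q_v(e_1)=\wh Q(0)=2K(v)+4U_W(v).
\]
As $\inf\wh W>0$, the solution is trivial.

(ii) Let $\nu=2w_0/c^2\in(0,1)$. For small $r$, the function $\Lambda(re)$ vanishes when $c^2e_1^2=r^2+2\wh W(re)$, and its gradient along the sphere is nonzero there; here $e_1$ is the first component of the unit vector $e$. Hence $q_v(e)=0$ whenever $e_1^2=\nu$. Averaging over $\pm e_\perp$, we get
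\begin{equation}\label{cone}
2K+4U_W=\wh Q(0)=(1-\nu)\,c\wh G_1(0).
\end{equation}
Under \ref{H1} and \ref{H4}, the transverse Pohozaev identities of \cite[Proposition~5.1]{dL}, averaged over the two transverse directions, read
\begin{equation}\label{poho}
K+U_W-\tfrac c2\wh G_1(0)=\tfrac12\big(\norm{\nabla_\perp v}_2^2+\RR(v)\big).
\end{equation}
The upper bound on $c$ means exactly that $\vartheta\le1$ in Lemma~\ref{lem:max}. So the right-hand side of \eqref{poho} is nonnegative. Eliminating $\wh G_1(0)$ between \eqref{cone} and \eqref{poho}, we find
\[
\nu K+(1+\nu)U_W\le0 .
\]
By Lemma~\ref{lem:coer}, $U_W\ge-w_2K/6$. On the other hand,
\[
\nu\ge\frac{w_2}{3-2w_2}>\frac{w_2}{6-w_2},
\]
which gives $\nu-(1+\nu)w_2/6>0$. Therefore $K=0$, and $v$ is trivial.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} J.~Bellazzini and D.~Ruiz. Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime. \emph{Amer. J. Math.}, 145:109--149, 2023.
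\bibitem{BeRo} N.~G. Berloff and P.~H. Roberts. Motions in a Bose condensate VI. Vortices in a nonlocal model. \emph{J. Phys. A}, 32:5611--5625, 1999.
\bibitem{BGS} F.~B\'ethuel, P.~Gravejat, and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation II. \emph{Comm. Math. Phys.}, 285:567--651, 2009.
\bibitem{BOS} F.~B\'ethuel, G.~Orlandi, and D.~Smets. Vortex rings for the Gross--Pitaevskii equation. \emph{J. Eur. Math. Soc.}, 6:17--94, 2004.
\bibitem{BS} F.~B\'ethuel and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 70:147--238, 1999.
\bibitem{dL} A.~de Laire. Nonexistence of traveling waves for a nonlocal Gross--Pitaevskii equation. arXiv:1105.2726, 2011.
\bibitem{dLLM} A.~de Laire and S.~L\'opez-Mart\'inez. Existence and decay of traveling waves for the nonlocal Gross--Pitaevskii equation. \emph{Comm. Partial Differential Equations}, 47:1732--1794, 2022.
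\bibitem{dLM} A.~de Laire and P.~Mennuni. Traveling waves for some nonlocal 1D Gross--Pitaevskii equations with nonzero conditions at infinity. \emph{Discrete Contin. Dyn. Syst.}, 40:635--682, 2020.
\bibitem{Ge} P.~G\'erard. The Cauchy problem for the Gross--Pitaevskii equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 23:765--779, 2006.
\bibitem{Gr} P.~Gravejat. A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation. \emph{Comm. Math. Phys.}, 243:93--103, 2003.
\bibitem{GLQW} C.~Gui, S.~Lai, G.~Qin, and J.~Wei. Planar Gross--Pitaevskii traveling waves at every subsonic speed. arXiv:2609.08906, 2026.
\bibitem{J97} L.~Jeanjean. Existence of solutions with prescribed norm for semilinear elliptic equations. \emph{Nonlinear Anal.}, 28:1633--1659, 1997.
\bibitem{J99} L.~Jeanjean. On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 129:787--809, 1999.
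\bibitem{JR} C.~A. Jones and P.~H. Roberts. Motions in a Bose condensate IV. Axisymmetric solitary waves. \emph{J. Phys. A}, 15:2599--2619, 1982.
\bibitem{La} L.~D. Landau. The theory of superfluidity of helium II. \emph{J. Phys. USSR}, 5:71--90, 1941.
\bibitem{Ma} M.~Mari\c s. Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{Ann. of Math.}, 178:107--182, 2013.
\bibitem{MSR} F.~J. Mart\'inez S\'anchez and D.~Ruiz. Existence and nonexistence of traveling waves for the Gross--Pitaevskii equation in tori. arXiv:2110.15818, 2021.
\bibitem{St} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.}, 160:19--64, 1988.
\bibitem{Wi} M.~Willem. \emph{Minimax Theorems}. Birkh\"auser, Boston, 1996.
\end{thebibliography}
\end{document}
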